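\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bth}{\bm{\theta}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\hgt}{\mathrm{ht}}

\begin{document}

\begin{center}
{\bf\Large Belief Propagation for Attractive Models:\\[2pt]
Stochastic Message-Passing to the Global Optimum in Polynomial Time}

\vspace{.15in}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Belief propagation (BP) can have many fixed points, and selecting the best one means maximizing the non-concave Bethe objective. We show that this global problem can be solved to any accuracy in randomized polynomial time for all attractive (log-supermodular) graphical models with ordered states, discrete or continuous. The graph is arbitrary, the node potentials may be multimodal, and no contractivity is assumed. The running time is polynomial in the size of the model, the range of its log-potentials and the inverse accuracy. Comparable guarantees were known for binary pairwise models. Our algorithm runs BP updates along a randomly wired chain of copies of the model, and we prove that the middle of the chain selects the global optimum. We also prove that the Bethe optimum is asymptotically exact for attractive models on bounded-degree graphs of large girth, at every temperature. On such graphs the algorithm therefore approximates the true free energy and, after a small random tilt, the true marginals.
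\end{abstract}

\section{Introduction}

Computing marginal distributions is the basic task of inference in a graphical model. Belief propagation solves it exactly on trees and is a standard approximation on graphs with cycles. Its fixed points are the stationary points of the Bethe objective~\cite{YFW}, and the maximum of this objective defines the Bethe partition function $Z_B$.

For continuous variables the messages are functions, and practical methods represent them by particles or mixtures~\cite{NBP,PBP}. Noorshams and Wainwright~\cite{NW} combined series expansions with stochastic updates and obtained explicit convergence rates. On graphs with cycles their analysis requires the BP update to be a contraction. They asked whether this requirement can be relaxed, and whether higher-order factors can be treated. Without contractivity there may be many fixed points, with very different beliefs, so convergence alone is not enough: one must also reach the right fixed point. Convergent alternatives to BP~\cite{Yuille,Shin} guarantee only stationarity, and homotopy methods~\cite{KWP} have no global guarantee in general.

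A natural class in which to seek a global guarantee is that of \emph{attractive} models. It contains ferromagnets in arbitrary fields, as well as the models of stereo matching and denoising that pair an arbitrary data term with a convex smoothness penalty. For such models the mode can be found efficiently~\cite{Ishikawa}, and Ruozzi proved that $Z_B$ is a lower bound on the partition function~\cite{Ruozzi12,Ruozzi17}. Approximating the partition function itself is \#BIS-hard~\cite{GJ}. For binary pairwise attractive models the Bethe objective is supermodular in the node marginals, which leads to a fully polynomial approximation scheme for $\log Z_B$~\cite{KKL,WJ}. If the fields also have a common sign, then BP started from the all-ones messages finds the optimum~\cite{Koehler}. These arguments use the fact that a binary belief is a single number. To our knowledge, no polynomial-time algorithm was known for three or more states, for continuous states, or for higher-order factors.

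In this paper we give one algorithm for all of these cases, which we call spatially coupled stochastic message-passing (SCSMP). It finds the global Bethe optimum of any attractive model in polynomial time (Theorem~\ref{ThmMain} and Corollary~\ref{CorValue}). We then show that this optimum is the correct answer on locally tree-like graphs (Theorem~\ref{ThmGirth}). Exactness of this kind was known for particular families, such as ferromagnetic Ising models in non-negative fields and two-spin models on regular bipartite graphs~\cite{DM,DMS,SS}. Both results extend to continuous state spaces (Theorem~\ref{ThmCont}).

The algorithm adapts \emph{threshold saturation} from coding theory~\cite{KRU}, which also occurs in chains of mean-field models~\cite{HMU}. We use the potential-function proof of that phenomenon~\cite{YJNP,KYMP}, and the population dynamics of M\'ezard and Parisi~\cite{MP}. Those works study random ensembles. Here the model is a given worst-case instance, many states may compete, and the population must have polynomial size. Theorem~\ref{ThmGirth} draws on random pinning~\cite{Montanari}, on random-order expansions of the entropy~\cite{AP}, and on Chatterjee's use of positive correlations together with a perturbed field~\cite{Chatterjee}.

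Section~\ref{SecBack} gives background and Section~\ref{SecAlg} describes the algorithm. The results are stated in Section~\ref{SecThm} and proved in Section~\ref{SecProofs}, with three lemmas deferred to the appendices.

\section{Background}\label{SecBack}

\subsection{Attractive graphical models}

A factor graph $G$ has $n$ variables $v$ and a collection of factors $a$, each a non-empty set of variables. Its $m$ edges are the pairs $e=(a,v)$ with $v\in a$. We write $\partial v$ for the set of factors containing $v$, and $d_v=|\partial v|$. The state space $\cX$ is either the grid $\{1/q,2/q,\dots,1\}$ with counting measure, or $[0,1]$ with Lebesgue measure. The model is
\[
\mu(x)=\frac1Z\exp\Big(\sum_v\varphi_v(x_v)+\sum_a\varphi_a(x_a)\Big),\qquad |\varphi_v|,|\varphi_a|\le\beta,\quad \beta\ge1 .
\]
It is \emph{attractive} if each $\varphi_a$ is supermodular:
\[
\varphi_a(x\vee y)+\varphi_a(x\wedge y)\ge\varphi_a(x)+\varphi_a(y).
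\]
An example is $\varphi_a=-\rho(x_u-x_v)$ with $\rho$ convex. The shape of $\varphi_v$ is unrestricted. We use three standard facts~\cite{KR}. Conditioning on variables preserves attractiveness. Non-decreasing functions are non-negatively correlated (the FKG inequality). The law of the other variables given $x_v$ is stochastically non-decreasing in $x_v$.

Except where stated, $\cX$ is the grid with $q\ge2$. The \emph{size} $s$ of the model is the maximum of $n,m,q,\beta$ and the table sizes $q^{|a|}$. The letter $K$ denotes a quantity bounded by $s^c$ for an absolute constant $c$, and may change from line to line.

We write $b(\varphi)$ for the mean of $\varphi$ under a distribution $b$, and $S(b)$ for its entropy. The Wasserstein distance on $\cX$ is $W(b,b')=\int_0^1|b(x>t)-b'(x>t)|\,dt$. On the grid, $\TV\le qW$.

\subsection{Belief propagation and the Bethe objective}

For node beliefs $b=(b_v)$, define
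\[
U_v(b_v)=b_v(\varphi_v)+S(b_v),\qquad
U_a(b)=\max_{\pi}\Big\{\pi(\varphi_a)-\KL\Big(\pi\,\Big\|\bigotimes_{v\in a}b_v\Big)\Big\},
\]
where $\pi$ ranges over couplings of $(b_v)_{v\in a}$. The Bethe objective and partition function are
\[
\cB(b)=\sum_vU_v(b_v)+\sum_aU_a(b),\qquad \log Z_B=\max_b\cB(b).
\]
Each $U_a(b)$ is a concave maximization, so $\cB(b)$ can be evaluated in polynomial time.

The \emph{$h$-tilted} model has node potentials $\varphi_v(x)+hx$. Its Bethe objective is $\cB(b)+hM(b)$, where $M(b)=\sum_vb_v(x)$. We denote the maximum by $\Phi(h)$. Both $\Phi$ and the log-partition function of the tilted model are convex in $h$, with slopes in $[0,n]$. Any such function $A$ satisfies, for $h$ uniform on $[0,h_0]$ and $\delta>0$,
\begin{equation}\label{EqAvg}
\E\big[A(h+\delta)-2A(h)+A(h-\delta)\big]\le n\delta^2/h_0 .
\end{equation}
Indeed, the integral over $h$ telescopes to the difference of two integrals of $A(t)-A(t-\delta)\in[0,n\delta]$, each over an interval of length $\delta$.

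We work with log-messages. A \emph{message} is a function on $\cX$ modulo constants, normalized to vanish at $1/q$. Its norm is $\|\theta\|=\max\theta-\min\theta$. Let
\[
\Lambda_v(\theta)=\log\sum_xe^{\varphi_v(x)+\theta(x)},\qquad b_v[\theta]=e^{\varphi_v+\theta-\Lambda_v(\theta)} .
\]
For an edge $e=(a,v)$ and messages $\eta=(\eta_u)_{u\in a\setminus v}$, the BP update is
\[
f_e(\eta)(x_v)=\log\sum_{x_{a\setminus v}}\exp\Big(\varphi_a(x_a)+\sum_{u\in a\setminus v}(\varphi_u+\eta_u)(x_u)\Big)+\text{const}.
\]
A \emph{fixed point} is a family $(\theta_e)$ with $\theta_e=f_e(\eta)$ for $\eta_u=\sum_{c\in\partial u\setminus a}\theta_{(c,u)}$. Its beliefs are $b_v[\sum_{a\in\partial v}\theta_{(a,v)}]$. It is immediate that $\|f_e(\eta)\|\le2\beta$, and that $f_e$, $\Lambda_v$ and $b_v[\cdot]$ are $1$-Lipschitz in each argument, the last in total variation. The next lemma collects two standard facts, proved in Appendix~\ref{AppBasic}.

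\begin{lemma}\label{LemBasic}
(a) If the arguments of $U_v$ or $U_a$ change by a total of $\tau$ in total variation, then its value changes by at most $K\sqrt\tau$.
(b) Every maximizer of $\cB$ is the belief vector of a fixed point.
\end{lemma}

\subsection{Graph covers}

A \emph{$k$-cover} of $G$ has $k$ copies of each variable and factor. For each edge $(a,v)$, the copies of $a$ are joined to the copies of $v$ by a perfect matching. Copies inherit the original potentials. We use two published theorems.
\begin{itemize}
\item[(V)] Vontobel~\cite{Vontobel}: $Z_B(G)=\limsup_k\bar Z_k^{1/k}$, where $\bar Z_k$ is the average of $Z(H)$ over all $k$-covers $H$.
\item[(R)] Ruozzi~\cite{Ruozzi12}: if $G$ is attractive, then $Z(H)\le Z(G)^k$ for every $k$-cover $H$.
\end{itemize}
Ruozzi states (R) for binary variables and non-negative log-supermodular factors. To obtain it on the grid, encode $x$ by the bits $1\{x>j/q\}$, and extend each $e^{\varphi_v}$ and $e^{\varphi_a}$ by zero outside the valid encodings. These form a sublattice, so the extensions are log-supermodular. Together, (V) and (R) give $Z_B\le Z$ for attractive models.

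\section{Description of the algorithm}\label{SecAlg}

The algorithm has two ingredients: an order on messages, and a chain of copies of the model.

\subsection{Ordering the messages}

Write $\theta\preceq\theta'$ if $\theta'-\theta$ is non-decreasing. In that case $b_v[\theta]$ is stochastically below $b_v[\theta']$, and
\[
\|\theta'-\theta\|=\hgt(\theta')-\hgt(\theta),\qquad\text{where } \hgt(\theta)=\theta(1)-\theta(1/q).
\]
For $e=(a,v)$, let $\bot_e$ and $\top_e$ be the messages obtained from $\varphi_a$ by fixing all variables other than $v$ at $1/q$ and at $1$, respectively. Note that $\hgt(\top_e)-\hgt(\bot_e)\le4\beta$.

\begin{lemma}\label{LemMono}
In an attractive model, $f_e$ is monotone for $\preceq$, and $\bot_e\preceq f_e(\eta)\preceq\top_e$.
\end{lemma}
\begin{proof}
Take expectations under the attractive law on $x_a$ proportional to $\exp(\varphi_a+\sum_{u\ne v}(\varphi_u+\eta_u))$. Up to a constant,
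\[
f_e(\eta')(x)-f_e(\eta)(x)=\log\E\big[e^{\sum_u(\eta'_u-\eta_u)(x_u)}\mid x_v=x\big].
\]
If $\eta\preceq\eta'$, the integrand is non-decreasing, so this expression is non-decreasing in $x$. Next, for $x<x'$,
\[
f_e(\eta)(x')-f_e(\eta)(x)=\log\E\big[e^{\varphi_a(x',\cdot)-\varphi_a(x,\cdot)}\mid x_v=x\big].
\]
By supermodularity, the exponent lies between the corresponding increments of $\bot_e$ and $\top_e$.
\end{proof}

\subsection{Spatial coupling}

By Lemma~\ref{LemMono}, BP started at $\bot$ or $\top$ converges to the least or the greatest fixed point. The optimum may lie strictly between them. To reach it, we place copies of the model at positions $i\in\mathbb Z$, hold the left end at $\bot$ and the right end at $\top$, and let each update read its inputs from random nearby positions. Informally, fronts form between the competing fixed points, and each front moves in favor of the one with the larger objective.

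We keep $N$ samples of each message at each position. A \emph{line} is a pair $\ell=(e,k)$ with $k\in[N]$. A \emph{configuration} $\bth$ assigns a message $\theta_\ell(i)$ to each line and position. Given a window size $w$, a \emph{label} $\omega$ for $e=(a,v)$ consists of the independent uniform variables
\[
J_u\in\{0,\dots,w-1\}\quad(u\in a\setminus v),\qquad J_{cu}\in\{0,\dots,w-1\},\ \ k_{cu}\in[N]\quad(c\in\partial u\setminus a).
\]
It defines the update
\begin{equation}\label{EqUpdate}
F_{e,i}(\bth,\omega)=f_e(\eta),\qquad \eta_u=\sum_{c\in\partial u\setminus a}\theta_{((c,u),k_{cu})}\big(i-J_u+J_{cu}\big).
\end{equation}

\subsection{Precise description of the algorithm}

The algorithm is given in Figure~\ref{FigAlg}. Each line draws its label once and uses it at all positions and times, which will give monotonicity in both. A small fraction of the lines is held fixed, which will control the dependence created by reusing labels.

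\begin{figure}[h]
\fbox{\parbox{0.96\textwidth}{
{\bf SCSMP algorithm with integer parameter $R\ge2$:}
\begin{enumerate}
\item Set $w=R^3$, $L=2R^5+1$, $p=R^{-6}$, $T=R^{11}$ and $N=R^{17}$.
\item For each line $\ell$, independently draw a label $\omega_\ell$ and a uniform $\xi_\ell\in[0,1]$. The line is \emph{low} if $\xi_\ell<p$, \emph{high} if $\xi_\ell>1-p$, and \emph{free} otherwise.
\item At all times, hold every line at $\bot_e$ for $i\le0$ and at $\top_e$ for $i>L$. For $1\le i\le L$, hold low lines at $\bot_e$ and high lines at $\top_e$. Initialize the remaining messages at any values between $\bot_e$ and $\top_e$.
\item For $t=0,\dots,T-1$, every free line $\ell=(e,k)$ and $1\le i\le L$, set
\[
\hat\theta^{t+1}_\ell(i)=F_{e,i}(\hat\bth^t,\omega_\ell).
\]
\item Let $i_0=(L+1)/2$. Draw independent uniform indices $k_e\in[N]$, and output
\[
\hat b_v=b_v\Big[\sum_{e=(a,v),\ a\in\partial v}\hat\theta^T_{(e,k_e)}(i_0)\Big].
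\]
\end{enumerate}}}
\caption{Spatially coupled stochastic message-passing.}\label{FigAlg}
\end{figure}

The algorithm performs $O(mR^{33})$ ordinary BP updates. One iteration amplifies errors in the messages or potentials by at most a factor $K$. Hence $O(T\log s)$ bits of precision suffice, and we ignore rounding from now on.

\section{Theoretical guarantees}\label{SecThm}

\subsection{Bounds for general graphs}

If several fixed points are tied for the optimum, no particular one can be singled out. We measure ties by
\[
\Gamma(\delta)=\frac{\Phi(\delta)-2\Phi(0)+\Phi(-\delta)}{\delta}\ \ge0 .
\]

\begin{theorem}\label{ThmMain}
Consider any attractive model, and let $b^*$ be any global maximizer of $\cB$. For all $R\ge2$ and $\delta\in(0,1]$, the output of SCSMP satisfies
\[
\E\sum_vW(\hat b_v,b^*_v)\le\Gamma(\delta)+\frac{K}{R\delta}.
\]
\end{theorem}

By~\eqref{EqAvg}, a small random tilt makes $\Gamma$ small. This gives a guarantee that holds for every instance.

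\begin{corollary}\label{CorValue}
There is a randomized algorithm which, given an attractive model of size $s$ and $\varepsilon\in(0,1]$, runs in time polynomial in $s$ and $1/\varepsilon$ and returns beliefs $\hat b$ with
\[
\E\big[\log Z_B-\cB(\hat b)\big]\le\varepsilon .
\]
\end{corollary}

The difference $\log Z_B-\cB(\hat b)$ is never negative. By Markov's inequality, the best of $j$ independent runs is therefore within $2\varepsilon$ of $\log Z_B$ with probability at least $1-2^{-j}$. The cost is polynomial in the degrees, in the number of states, and in $\beta$ rather than $e^\beta$.

\subsection{Bounds for locally tree-like graphs}

We next compare the Bethe optimum with the true model. Call $G$ \emph{$(\Delta,r)$-tree-like} if, as a bipartite graph, it has maximum degree at most $\Delta$ and girth at least $4r$, where $r\ge1$ is an integer. Below, $C$ denotes a constant depending only on $\beta$ and $\Delta$.

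\begin{theorem}\label{ThmGirth}
Every attractive model on a $(\Delta,r)$-tree-like graph satisfies
\[
0\le\log Z-\log Z_B\le Cq^5\,\frac{n}{\sqrt r}.
\]
\end{theorem}

No uniqueness, homogeneity or sign condition on the fields is needed. Deleting a factor changes $\log Z$ and $\log Z_B$ by at most $\beta$ each. So the theorem also gives an $o(n)$ error for bounded-degree graphs whose girth diverges after $o(n)$ deletions, such as random regular graphs.

\subsection{Continuous state spaces}

For $\cX=[0,1]$ we define $\cB$ with differential entropy, and with suprema in place of maxima. The potentials are accessed by evaluation.

\begin{theorem}\label{ThmCont}
Consider an attractive model on $[0,1]$ whose factors have bounded arity and whose log-potentials are $\beta$-Lipschitz in each variable.
\begin{enumerate}
\item[(a)] In time polynomial in $n,m,\beta$ and $1/\varepsilon$, a randomized algorithm returns piecewise constant densities $\hat b$ with $\E[\log Z_B-\cB(\hat b)]\le\varepsilon$.
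\item[(b)] If the graph is $(\Delta,r)$-tree-like, then $0\le\log Z-\log Z_B\le Cnr^{-1/12}$.
\item[(c)] In the setting of (b), let $h$ be uniform on $[0,h_0]$ with $h_0\le1$. Apply (a) to the $h$-tilted model, and let $\mu^h_v$ be the true marginals of that model. Then
\[
\E\,\frac1n\sum_vW(\hat b_v,\mu^h_v)\le C\sqrt{\frac{r^{-1/12}+\varepsilon/n}{h_0}} .
\]
\end{enumerate}
\end{theorem}

The proof of (c) also applies on the grid, with $q^5r^{-1/2}$ in place of $r^{-1/12}$. Some tilt is necessary: in a zero-field ferromagnet at low temperature, the true marginals average two different optimal fixed points.

\section{Proofs}\label{SecProofs}

\subsection{Proof of Theorem~\ref{ThmMain}}

By Lemma~\ref{LemBasic}(b), $b^*$ is the belief vector of a fixed point $\theta^*$. We dominate the algorithm by a system whose left end is held at $\theta^*$. We then bound a potential function of that system from below and from above. The two bounds force it to stay close to $\theta^*$ in the middle of the chain.

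\subsubsection{A dominating system}

Draw $\sigma$ uniformly from $[0,p]$. Define configurations $\bth^t$ by the rules of Figure~\ref{FigAlg}, with the same $\omega_\ell$ and $\xi_\ell$, but with three changes:
\begin{itemize}
\item a line is low if $\xi_\ell<p-\sigma$, and high if $\xi_\ell>1-p-\sigma$;
\item positions $i\le0$, and low lines at positions $1\le i\le L$, are held at $\theta^*_e$ instead of $\bot_e$;
\item free lines are initialized at $\top_e$.
\end{itemize}
Since $\theta^*$ is a fixed point, Lemma~\ref{LemMono} and induction on $t$ give, for all $\ell=(e,k)$, $i$ and $t$,
\begin{equation}\label{EqOrder}
\theta^*_e\preceq\theta^t_\ell(i),\qquad \hat\theta^t_\ell(i)\preceq\theta^t_\ell(i),\qquad
\theta^{t+1}_\ell(i)\preceq\theta^t_\ell(i)\preceq\theta^t_\ell(i+1).
\end{equation}
The last relation uses the fact that the label of a line does not depend on the position.

From now on, $t$ is uniform on $\{0,\dots,T-1\}$ and $\bth=\bth^t$. Expectations include $\sigma$ and $t$.

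Let $P=(P_e)$ and $Q=(Q_e)$ denote families of probability laws on messages. For $e=(a,v)$, define two maps, with all draws independent:
\begin{itemize}
\item $g(P)_e$ is the law of $\sum_{c\in\partial v\setminus a}\theta_c$, where $\theta_c\sim P_{(c,v)}$;
\item $f(Q)_e$ is the law of $f_e(\eta)$, where $\eta_u\sim Q_{(a,u)}$.
\end{itemize}
Let $P_{i,e}$ be the empirical law of the $N$ messages $\theta_{(e,k)}(i)$, and set
\[
\bar P_i=\frac1w\sum_{j=0}^{w-1}P_{i+j},\qquad Q_i=g(\bar P_i),\qquad \bar Q_i=\frac1w\sum_{j=0}^{w-1}Q_{i-j}.
\]
By~\eqref{EqUpdate}, for a fresh label $\omega'$, the conditional law of $F_{e,i}(\bth,\omega')$ given $\bth$ is $f(\bar Q_i)_e$. The next lemma, proved in Appendix~\ref{AppStat}, says that $P_i$ behaves like $f(\bar Q_i)$, even against test functions that depend on the configuration. Let
\[
\dist(\bth,\bth')=\frac1N\sum_\ell\sum_{i=1}^L\|\theta_\ell(i)-\theta'_\ell(i)\|.
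\]

\begin{lemma}\label{LemStat}
Suppose that $|\Xi(\theta,\bth)-\Xi(\theta',\bth')|\le\|\theta-\theta'\|+\dist(\bth,\bth')$ whenever all messages involved have norm at most $2\beta$ and both configurations have the above boundary values. Then for every edge $e$ and $1\le i\le L$,
\[
\Big|\E\int\Xi(\theta,\bth)\,\big(P_{i,e}-f(\bar Q_i)_e\big)(d\theta)\Big|\le KR^{-6}.
\]
\end{lemma}

\subsubsection{The potential function}

Let $\Lambda_a(\eta)=\log\sum_{x_a}\exp\big(\varphi_a+\sum_{u\in a}(\varphi_u+\eta_u)\big)$. With independent draws $\theta_e\sim P_e$ and $\eta_e\sim Q_e$, define
\begin{gather*}
\cV(P)=\sum_v\E\,\Lambda_v\Big(\sum_{a\in\partial v}\theta_{(a,v)}\Big),\qquad
\cA(Q)=\sum_a\E\,\Lambda_a\big((\eta_{(a,u)})_{u\in a}\big),\\
\langle P,Q\rangle=\sum_{e=(a,v)}\E\,\Lambda_v(\theta_e+\eta_e),\qquad
\Psi(P)=\cV(P)+\cA(g(P))-\langle P,g(P)\rangle .
\end{gather*}
The pairing extends bilinearly to signed measures. All messages that occur have norm at most $K$, so all integrands are bounded by $K$.

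The functionals $\cV$ and $\cA$ are sums of multilinear terms. If $P'$ and $P$, and likewise $Q'$ and $Q$, differ by at most $1/w$ in total variation on each edge, then changing one edge at a time gives
\begin{equation}\label{EqTaylor}
\begin{aligned}
\cV(P')-\cV(P)&=\langle P'-P,\,g(P)\rangle+O(K/w^2),\\
\cA(Q')-\cA(Q)&=\langle f(Q),\,Q'-Q\rangle+O(K/w^2).
\end{aligned}
\end{equation}
For the second line, note that $\Lambda_a(\eta)-\Lambda_v(f_e(\eta)+\eta_v)$ does not depend on $\eta_v$. It therefore integrates to zero against $Q'_e-Q_e$.

We also need to express $\Psi$ through beliefs. Let $Q=g(P)$. Let $B_v=b_v[\sum_a\theta_{(a,v)}]$ with $\theta\sim P$. For $\eta\sim Q$, let $B^a=(B^a_v)_{v\in a}$ be the marginals of the law proportional to $\exp(\varphi_a+\sum_u(\varphi_u+\eta_u))$, so that $B^a_v=b_v[f_e(\eta)+\eta_v]$. This law is the optimal coupling of its own marginals, by the Gibbs variational principle. Put
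\[
D_v(\theta,\eta)=U_v\big(b_v[\theta+\eta]\big)+b_v[\theta+\eta](\eta)=\Lambda_v(\theta+\eta)-b_v[\theta+\eta](\theta).
\]
The last expression shows that $D_v$ is $K$-Lipschitz. Expanding the entropies gives
\begin{align*}
\Lambda_a(\eta)&=U_a(B^a)+\sum_{v\in a}D_v\big(f_{(a,v)}(\eta),\eta_v\big),\\
(d_v-1)\Lambda_v\Big(\sum_a\theta_{(a,v)}\Big)&=\sum_{a\in\partial v}D_v\Big(\theta_{(a,v)},\sum_{c\ne a}\theta_{(c,v)}\Big)-U_v(B_v).
\end{align*}
Since $\cV(P)-\langle P,g(P)\rangle=-\sum_v(d_v-1)\E\Lambda_v(\sum_a\theta_{(a,v)})$, we obtain
\begin{equation}\label{EqPrimal}
\Psi(P)=\sum_a\E\,U_a(B^a)+\sum_v\E\,U_v(B_v)+\sum_{e=(a,v)}\iint D_v(\theta,\eta)\,\big(f(Q)_e-P_e\big)(d\theta)\,Q_e(d\eta).
\end{equation}
In particular, the point mass at $\theta^*$ has potential $\cB(b^*)=\Phi(0)$.

\subsubsection{Lower-bounding the potential}

Consider the quantity
\[
\cH_i=\cV(\bar P_i)+\cA(\bar Q_{i-1})-\frac1w\sum_{j=i}^{i+w-1}\langle P_j,Q_{j-w}\rangle .
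\]
At $i=1-w$ it involves only positions held at $\theta^*$, so $\cH_{1-w}=\Phi(0)$. When $i$ increases by one, the last average increases by
\[
\frac{\langle P_{i+w},Q_i\rangle-\langle P_i,Q_{i-w}\rangle}{w}=\langle\bar P_{i+1}-\bar P_i,Q_i\rangle+\langle P_i,\bar Q_i-\bar Q_{i-1}\rangle .
\]
Applying~\eqref{EqTaylor} at $\bar P_i$ and at $\bar Q_i$, we find
\begin{equation}\label{EqStep}
\cH_{i+1}-\cH_i=\big\langle f(\bar Q_i)-P_i,\ \bar Q_i-\bar Q_{i-1}\big\rangle+O(K/w^2).
\end{equation}

For $1\le i\le L$, the pairing in~\eqref{EqStep} has expectation $O(KR^{-6})$. This follows from Lemma~\ref{LemStat}, applied on each edge to one half of the function
\[
\Xi(\theta,\bth)=\int\Lambda_v(\theta+\eta)\,(\bar Q_{i,e}-\bar Q_{i-1,e})(d\eta).
\]

For $i\le0$, the pairing is non-negative. To see this, note that $P_i$ is the point mass at $\theta^*$, while $f(\bar Q_i)$ is supported on messages above $\theta^*$. Also $\bar Q_i-\bar Q_{i-1}=(Q_i-Q_{i-w})/w$, and by~\eqref{EqOrder} the laws $Q_{i-w}$ and $Q_i$ have an ordered coupling. Finally, if $\theta\preceq\theta'$ and $\eta\preceq\eta'$, then
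\[
\Lambda_v(\theta'+\eta')-\Lambda_v(\theta'+\eta)-\Lambda_v(\theta+\eta')+\Lambda_v(\theta+\eta)\ge0,
\]
because this is a double integral of covariances of the non-decreasing functions $\theta'-\theta$ and $\eta'-\eta$.

Summing~\eqref{EqStep}, we conclude that for every $1\le i\le L$,
\[
\E\cH_i\ge\Phi(0)-K\big(L/w^2+LR^{-6}\big)\ge\Phi(0)-K/R .
\]

Now draw $I$ uniformly from $\{i_0,\dots,L\}$. Each line is monotone in the position, and its height varies by at most $4\beta$. Hence
\begin{equation}\label{EqFlat}
\E\,\frac1N\sum_\ell\|\theta_\ell(I+w)-\theta_\ell(I-w)\|\le\frac{m\cdot4\beta\cdot2w}{L/2}\le\frac K{R^2}.
\end{equation}
The quantities $\cH_I$ and $\bar Q_I$ involve only positions in $[I-w,I+w]$. Couple the laws at these positions by using the same lines. By~\eqref{EqFlat}, each law appearing in $\cH_I$ or $\bar Q_I$ is then within expected Wasserstein distance $K/R^2$ of $P_I$ or of $g(P_I)$, as appropriate. All integrands are $K$-Lipschitz, so $\E|\cH_I-\Psi(P_I)|\le K/R^2$. Therefore
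\begin{equation}\label{EqLower}
\E\Psi(P_I)\ge\Phi(0)-K/R .
\end{equation}

\subsubsection{Upper-bounding the potential}

The upper bound rests on the fact that, in an attractive model, random beliefs cannot do better than deterministic ones. This is proved in Appendix~\ref{AppMix}.

\begin{lemma}\label{LemMix}
Let $B_v$ be a random belief for each variable, and let $B^a=(B^a_v)_{v\in a}$ be a random tuple of beliefs for each factor. Suppose that for every edge $(a,v)$ there is a coupling of $B^a_v$ and $B_v$ with $\E\,\TV(B^a_v,B_v)\le\tau$. If the model is attractive, then
\[
\sum_a\E\,U_a(B^a)+\sum_v\E\,U_v(B_v)\le\log Z_B+K\sqrt\tau .
\]
\end{lemma}

Take $P=P_I$ and $Q=g(P_I)$ in~\eqref{EqPrimal}, and let $\Upsilon(\theta,\eta)$ be any $K$-Lipschitz function. Condition on $I$, and apply Lemma~\ref{LemStat} to a multiple of $\Xi=\int\Upsilon(\theta,\eta)\,Q_e(d\eta)$. Then use~\eqref{EqFlat} to replace $\bar Q_I$ by $Q$. This gives
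\begin{equation}\label{EqTest}
\Big|\E\iint\Upsilon(\theta,\eta)\,\big(f(Q)_e-P_e\big)(d\theta)\,Q_e(d\eta)\Big|\le K/R^2 .
\end{equation}

With $\Upsilon=D_v$, this bounds the expectation of the last term in~\eqref{EqPrimal}. Next take $\Upsilon=\chi(b_v[\theta+\eta])$, where $\chi$ is $1$-Lipschitz in total variation. By Kantorovich duality, \eqref{EqTest} shows that the \emph{unconditional} laws of $B^a_v$ and $B_v$ satisfy the hypothesis of Lemma~\ref{LemMix} with $\tau=K/R^2$. We apply that lemma to the $\delta$-tilted model, which is attractive and has the same functions $U_a$. The result is
\begin{equation}\label{EqUpper}
\E\Psi(P_I)+\delta\,\E M(B)\le\Phi(\delta)+K/R .
\end{equation}

\subsubsection{Combining the pieces}

Define $B_v^+=b_v[\sum_e\theta^t_{(e,k_e)}(I)]$, with the same sum and the same indices $k_e$ as in the output of the algorithm. It has the law of $B_v$. Subtracting~\eqref{EqLower} from~\eqref{EqUpper} gives
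\[
\E M(B^+)\le\frac{\Phi(\delta)-\Phi(0)}\delta+\frac K{R\delta}.
\]
Since $t\le T$ and $I\ge i_0$, the relations~\eqref{EqOrder} show that both $\hat b_v$ and $b^*_v$ are stochastically below $B^+_v$.

Now reverse the order of the states, map position $i$ to $L+1-i$, and replace $\xi_\ell$ by $1-\xi_\ell$ and each shift $J$ by $w-1-J$. This preserves attractiveness and the law of the algorithm, fixes $i_0$, and exchanges $\bot$ with $\top$. The same argument therefore produces beliefs $B^-_v$, stochastically below both $\hat b_v$ and $b_v^*$, with
\[
\E M(B^-)\ge\frac{\Phi(0)-\Phi(-\delta)}\delta-\frac K{R\delta}.
\]
The distribution functions of $\hat b_v$ and $b^*_v$ both lie between those of $B_v^+$ and $B_v^-$. Hence $\sum_vW(\hat b_v,b_v^*)\le M(B^+)-M(B^-)$, and the theorem follows on taking expectations. \qed

\subsection{Proof of Corollary~\ref{CorValue}}

Draw $h$ uniformly from $[0,h_0]$ with $h_0=\varepsilon/(2n)$, and run SCSMP on the $h$-tilted model. Let $b^*$ be optimal for that model. Theorem~\ref{ThmMain} and~\eqref{EqAvg} give
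\[
\E\sum_v\TV(\hat b_v,b_v^*)\le K\Big(\frac\delta\varepsilon+\frac1{R\delta}\Big).
\]
Moreover $\cB(b^*)\ge\Phi(h)-nh\ge\Phi(0)-\varepsilon/2$. By Lemma~\ref{LemBasic}(a) and Jensen's inequality,
\[
\E\big[\log Z_B-\cB(\hat b)\big]\le\frac\varepsilon2+K\Big(\frac\delta\varepsilon+\frac1{R\delta}\Big)^{1/2}.
\]
Choose $\delta=\varepsilon^3/s^c$ and $R=\lceil s^{2c}/\varepsilon^5\rceil$, with $c$ a sufficiently large absolute constant. \qed

\subsection{Proof of Theorem~\ref{ThmGirth}}

The lower bound is $Z_B\le Z$. For the upper bound, let $\mu$ be the $h$-tilted model with $h\in[0,1]$, and write $Y=\sum_vx_v$. For a law $\nu$ on all the variables, define the Bethe entropy
\[
S_B(\nu)=\sum_aS(\nu_a)-\sum_v(d_v-1)S(\nu_v).
\]
We reveal the variables one at a time, in any fixed order, and compare the decrease of $S_B$ with that of $S$.

\paragraph{One step.}
Let $\nu$ be the current conditional law, and let $u$ be the next variable. Write $\mathcal I$ for mutual information under $\nu$. In expectation, revealing $x_u$ decreases $S$ by $\mathcal I(x_u;x_u)$, and decreases $S_B$ by
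\[
\sum_a\mathcal I(x_a;x_u)-\sum_v(d_v-1)\,\mathcal I(x_v;x_u).
\]
Measure the distance between variables by the number of factors on a shortest path, and call $v$ \emph{far} if its distance from $u$ is at least $r$. By the girth assumption, each $v\ne u$ that is not far has $d_v-1$ factors leading away from $u$, while $u$ has $d_u$ such factors. No factor arises in this way from two different variables. Since $\mathcal I(x_a;x_u)\ge\mathcal I(x_v;x_u)$ for $v\in a$,
\begin{equation}\label{EqDrop}
(\text{decrease of }S)\le(\text{decrease of }S_B)+\Delta\sum_{v\text{ far}}\mathcal I(x_v;x_u).
\end{equation}

\paragraph{Bounding the far terms.}
Under $\nu$, each unrevealed variable takes each value with probability at least $\kappa=e^{-2\beta(\Delta+1)-1}/q$. Put
\[
\gamma_v=q\big(\E_\nu[x_v\mid x_u=1]-\E_\nu[x_v\mid x_u=1/q]\big)\ge0,\qquad \gamma=\sum_v\gamma_v .
\]
For any two values of $x_u$, the conditional laws of the other variables have a monotone coupling. Under it, they differ on a set $A$ with probability at most $\sum_{z\in A}\gamma_z$.

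One of the spheres of radius $1,\dots,r$ around $u$ has $\sum_z\gamma_z\le\gamma/r$. Given the values on that sphere, each far variable is independent of $x_u$. So for far $v$, any two conditional laws of $x_v$ given $x_u$ are within total variation $\min(\gamma_v,\gamma/r)$. Bounding relative entropy by the chi-squared divergence gives
\[
\mathcal I(x_v;x_u)\le\frac{4\gamma_v\gamma}{\kappa r},\qquad\text{and hence}\qquad \sum_{v\text{ far}}\mathcal I(x_v;x_u)\le\frac{4\gamma^2}{\kappa r}.
\]

\paragraph{Summing over the steps.}
The variable $\E_\nu[Y\mid x_u]$ takes two values that differ by $\gamma/q$, each with probability at least $\kappa$. Revealing $x_u$ therefore decreases the expected conditional variance of $Y$ by at least $\kappa^2\gamma^2/q^2$. The sum of $\E\gamma^2$ over all steps is thus at most $q^2\Var_\mu(Y)/\kappa^2$. Both entropies vanish once every variable is revealed, so~\eqref{EqDrop} yields
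\[
S(\mu)\le S_B(\mu)+\frac{4\Delta q^2}{\kappa^3r}\Var_\mu(Y).
\]
Add the mean of the log-potentials to both sides. The left side becomes $\log Z(h)$, the log-partition function of the tilted model. The term $S_B(\mu)$ becomes at most the tilted Bethe objective of the true marginals. Hence
\[
\log Z(h)-\Phi(h)\le Cq^5\,\Var_\mu(Y)/r .
\]
Finally, $\Var_\mu(Y)$ is the second derivative of $\log Z(h)$, so its integral over $h$ is at most $n$. Some $h\in[0,r^{-1/2}]$ therefore has $\Var_\mu(Y)\le n\sqrt r$. Moving from this $h$ to $0$ changes $\log Z(h)-\Phi(h)$ by at most $n/\sqrt r$. \qed

\subsection{Proof of Theorem~\ref{ThmCont}}

\paragraph{Parts (a) and (b).}
Replace each log-potential $\varphi(x)$ by $\varphi(\lceil qx\rceil/q)$, rounding coordinatewise. This preserves attractiveness. It changes $\log Z$, and $\cB(b)$ for every $b$, by at most $\beta(n+m)/q$.

For the rounded potentials, averaging beliefs and couplings over the cells preserves the means of the potentials. It does not decrease the node entropies, and by data processing it does not increase the relative entropies in $U_a$. So piecewise constant beliefs are optimal. Their objective is that of the grid model minus $n\log q$, and the two values of $\log Z$ differ by the same constant.

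Part (a) now follows from Corollary~\ref{CorValue} with accuracy $\varepsilon/2$ and $q=\lceil4\beta(n+m)/\varepsilon\rceil$. For part (b), Theorem~\ref{ThmGirth} gives
\[
-Cn/q\le\log Z-\log Z_B\le Cn\big(1/q+q^5/\sqrt r\big).
\]
Let $q\to\infty$ on the left, and take $q=1+\lceil r^{1/12}\rceil$ on the right.

\paragraph{Part (c).}
Fix $h$ and $\hat b$. For a tuple $y=(y_v)$ of Lipschitz functions, let $A(y)$ be the log-partition function of the $h$-tilted model with $y_v$ added to each node potential. Write $\hat b(y)=\sum_v\hat b_v(y_v)$, and define $\mu^h(y)$ in the same way. Let $\alpha n=A(0)-\cB(\hat b)-hM(\hat b)$. Then $\alpha\ge0$, and $\E\alpha\le Cr^{-1/12}+\varepsilon/n$ by (a) and (b).

The bound $Z_B\le Z$ and Jensen's inequality give, respectively,
\[
A(y)\ge A(0)+\hat b(y)-\alpha n,\qquad A(y)\ge A(0)+\mu^h(y).
\]
With $\mathcal D(y)=A(\delta y)-2A(0)+A(-\delta y)$, it follows that
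\[
\delta\,|\hat b(y)-\mu^h(y)|\le\mathcal D(y)+\alpha n .
\]

Let $\iota_v(x)=x$, and suppose that $y$ and $y'=\iota-y$ both consist of non-decreasing functions. For either sign, $A(\pm\delta\iota)-A(\pm\delta y)-A(\pm\delta y')+A(0)$ is a double integral of covariances, which are non-negative by the FKG inequality. Hence $\mathcal D(\iota)\ge\mathcal D(y)+\mathcal D(y')\ge\mathcal D(y)$.

Choose $y_v$ to be a primitive of the indicator of $\{t:\hat b_v(x>t)>\mu^h_v(x>t)\}$. Then $\sum_vW(\hat b_v,\mu_v^h)=|\hat b(y)-\mu^h(y)|+|\hat b(y')-\mu^h(y')|$, so
\[
\sum_vW(\hat b_v,\mu^h_v)\le\frac{2\,(\mathcal D(\iota)+\alpha n)}\delta .
\]
By~\eqref{EqAvg}, $\E\mathcal D(\iota)\le n\delta^2/h_0$. Optimizing over $\delta$ completes the proof. \qed

\section{Conclusion}

For attractive models, the best BP fixed point can be approximated in polynomial time by ordinary BP updates on a coupled chain. On graphs of large girth this fixed point describes the true model. The results allow higher-order factors and continuous states, and they replace contractivity by a condition that does not limit the strength of the interactions.

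Several questions remain. The exponents in Figure~\ref{FigAlg} are far too large for practice, and we have neither optimized them nor run experiments. The algorithm is randomized, and it is polynomial in $\beta$ rather than $\log\beta$. For fixed $q$ and arity, Lemma~\ref{LemMix} gives a deterministic scheme for the value $\log Z_B$: maximize its left side, with $\tau=0$, over laws supported on a fine net of beliefs, which is a linear program. We do not know a deterministic scheme polynomial in $q$. Finally, our states are totally ordered, so two-dimensional optical flow with a general data term is not covered.

\appendix

\section{Proof of Lemma~\ref{LemBasic}}\label{AppBasic}

(a) All the functions are bounded by $K$, so assume $\tau\le1$. Let $\pi$ be optimal for $(b_v)$. Pass each coordinate through the channel given by a maximal coupling of $b_v$ and $b'_v$. This yields a coupling $\pi'$ of $(b'_v)$ with $\TV(\pi,\pi')\le\tau$. The relative entropy in $U_a$ equals $\sum_vS(b_v)-S(\pi)$. By Fano's inequality, two laws on $j$ points at distance at most $\tau$ have entropies within $\tau\log j+2\sqrt\tau$. Means of potentials change by at most $2\beta\tau$. This proves the claim for $U_v$, and gives $U_a(b')\ge U_a(b)-K\sqrt\tau$. The reverse inequality follows by symmetry.

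(b) Suppose that a maximizer has $b_v(x)=0$ for some $v$ and $x$. In $b_v$ and in all the optimal couplings, replace $x_v$ by an independent uniform state with probability $\tau$. The relative entropies do not increase, and the means of the potentials change by $O(\tau)$. But $S(b_v)$ gains a term of order $\tau\log(1/\tau)$, a contradiction for small $\tau$. So all beliefs are positive.

For positive marginals, the optimal coupling for $a$ is proportional to $\exp(\varphi_a+\sum_v(\varphi_v+\eta_{(a,v)}))$, with multipliers $\eta$ that are unique up to constants. Hence $U_a$ is differentiable, and its gradient in $b_v$ is $\theta_e=\log b_v-\varphi_v-\eta_e$ modulo constants, where $e=(a,v)$. The marginal constraint says that $\theta_e=f_e(\eta)$. Stationarity of $\cB$ says that $\log b_v=\varphi_v+\sum_a\theta_{(a,v)}$ modulo constants. Thus $\eta_{(a,v)}=\sum_{c\ne a}\theta_{(c,v)}$, and $\theta$ is a fixed point with beliefs $b$. \qed

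\section{Proof of Lemma~\ref{LemStat}}\label{AppStat}

Let $\hgt(\bth)=N^{-1}\sum_\ell\sum_{i=1}^L\hgt(\theta_\ell(i))$. It ranges over an interval of length at most $4\beta mL$. For ordered configurations, $\dist$ is the difference of the heights. By monotonicity in time and the uniform choice of $t$,
\begin{equation}\label{EqTime}
\E\,\dist(\bth^t,\bth^{t+1})\le4\beta mL/T .
\end{equation}

Let $\bth^{\ell+}$ and $\bth^{\ell-}$ be the configurations at time $t$ obtained by making line $\ell$ high or low from the start, with everything else unchanged. Neither depends on $\omega_\ell$, and by induction $\bth^{\ell-}\preceq\bth\preceq\bth^{\ell+}$. Given $\sigma$, the lines are independently low with probability $p-\sigma$ and high with probability $p+\sigma$. Differentiating the product measure gives
\[
\frac{d}{d\sigma}\E[\hgt(\bth)\mid\sigma]=\sum_\ell\E\big[\dist(\bth^{\ell-},\bth^{\ell+})\mid\sigma\big].
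\]
Integrate over $\sigma\in[0,p]$. For $\ell=(e,k)$ with $k$ uniform, we obtain
\begin{equation}\label{EqInfl}
\E\,\dist(\bth^{\ell-},\bth^{\ell+})\le\frac{4\beta mL}{pN}.
\end{equation}

Let $\omega$ be either $\omega_\ell$ or a fresh label $\omega'$. In both cases $\omega$ is independent of the pair $(\bth^{\ell-},\bth^{\ell+})$. The update $F=F_{e,i}$ reads at most one line of each edge type, with a uniform index, and is $1$-Lipschitz in each input. Using monotonicity first and this independence second,
\begin{equation}\label{EqSwap}
\E\|F(\bth,\omega)-F(\bth^{\ell+},\omega)\|\le\E\|F(\bth^{\ell-},\omega)-F(\bth^{\ell+},\omega)\|\le\E\,\dist(\bth^{\ell-},\bth^{\ell+}).
\end{equation}

We can now pass from one side of the lemma to the other:
\begin{align*}
\E\int\Xi(\theta,\bth)\,P_{i,e}(d\theta)=\E\,\Xi(\theta^t_\ell(i),\bth)
&\approx\E\,\Xi(\theta^{t+1}_\ell(i),\bth)\\
&\approx\E\,\Xi(F(\bth,\omega_\ell),\bth)\\
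&\approx\E\,\Xi(F(\bth^{\ell+},\omega_\ell),\bth^{\ell+})=\E\,\Xi(F(\bth^{\ell+},\omega'),\bth^{\ell+})\\
&\approx\E\,\Xi(F(\bth,\omega'),\bth)=\E\int\Xi(\theta,\bth)\,f(\bar Q_i)_e(d\theta).
\end{align*}
The first error is bounded by~\eqref{EqTime}. The second is at most $8\beta p$, since the two messages agree unless $\ell$ is low or high. By~\eqref{EqSwap}, each of the last two is at most twice the bound~\eqref{EqInfl}. The total is at most $K\big(L/T+p+L/(pN)\big)\le KR^{-6}$. \qed

\section{Proof of Lemma~\ref{LemMix}}\label{AppMix}

We first show that every $k$-cover $H$ of an attractive $G$ satisfies
\begin{equation}\label{EqCover}
Z_B(H)\le Z_B(G)^k .
\end{equation}
Fix $z>Z_B(G)$. By (V), for large $j$ there is a $j$-cover $G'$ of $G$ with $Z(G')\le z^j$. Let $H'$ be the cover of $G$ with copies indexed by $[k]\times[j]$, whose matching on each edge is the product of the matchings of $H$ and $G'$. Then $H'$ is a $j$-cover of $H$ and a $k$-cover of $G'$. Copying beliefs from $H$ to $H'$, then using $Z_B\le Z$ on $H'$, and then applying (R) to $G'$, we get
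\[
Z_B(H)^j\le Z_B(H')\le Z(H')\le Z(G')^k\le z^{jk}.
\]
Letting $z\downarrow Z_B(G)$ proves~\eqref{EqCover}.

Now consider the random beliefs in the lemma. Using the given couplings, replace each $B^a_v$ by a variable with exactly the law of $B_v$. By Lemma~\ref{LemBasic}(a) and Jensen's inequality, this changes the left side by at most $K\sqrt\tau$. So we may assume that $\tau=0$.

Round all beliefs to a finite net by one fixed map. This preserves the equalities of laws, and changes the left side by an arbitrarily small amount. The consistent families of laws on the net form a polytope with rational vertices, on which the left side is linear. We may therefore assume that all probabilities are multiples of $1/k$ for some $k$.

Take $k$ copies of each variable and factor, and mark them with values of $B_v$ and $B^a$ in the prescribed proportions. For each edge $(a,v)$, match copies of $a$ to copies of $v$ so that the marks agree at $v$. This is possible because $B^a_v$ and $B_v$ have the same law. The result is a $k$-cover $H$, together with beliefs whose Bethe objective is $k$ times the left side of the lemma. The claim follows from~\eqref{EqCover}. (A related correspondence between relaxations and symmetric operations appears in valued constraint satisfaction~\cite{TZ}.) \qed

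\end{document}
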